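\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\def\SS{\mathbb S}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title{Cauchy spinors in every homotopy class on the round $3$-sphere}
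\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cauchy (or generalized Killing) spinor on a Riemannian $3$-manifold is equivalent to an orthonormal frame of divergence-free vector fields. The known examples on the round sphere $\SS^3$ form four homogeneous families and occupy two homotopy classes of frames. We prove that every homotopy class is occupied. More precisely, for all integers $p,q\geq 2$ we construct a Cauchy endomorphism of degree $(p-1)(q-1)$ which is invariant under the circle action with weights $(p,q)$. The space of Cauchy endomorphisms of $\SS^3$ is therefore unbounded and has infinitely many connected components, and the nearly K\"ahler manifold $\SS^3\times\SS^3$ contains Lagrangian graphs of every degree. The proof applies degree theory to a system of Gauss--Codazzi type on the orbit space.
\end{abstract}

\maketitle

\section{Introduction}

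\subsection*{Cauchy spinors and divergence-free frames}
Restricting a parallel spinor to an oriented hypersurface $M$ with second fundamental form $A$ produces a solution of
\begin{align}\label{gks}
\nabla_X\psi=-\tfrac12A(X)\cdot\psi,&& X\in TM.
\end{align}
Following Flamencourt and S.~Moroianu \cite{FM}, we call a nonzero solution of \eqref{gks} with $A$ symmetric a \emph{Cauchy spinor}, and $A$ a \emph{Cauchy endomorphism}. The set of these endomorphisms is denoted by $\cC_M$. Every real-analytic solution does come from a hypersurface \cite{AMM}.

A.~Moroianu and Semmelmann \cite{MS2} showed that in dimension $3$ the unit Cauchy spinors correspond, up to sign, to the oriented orthonormal frames made of divergence-free vector fields. A Cauchy spinor thus determines a homotopy class of frames. On $\SS^3$ these classes are labeled by an integer, the \emph{degree}. We normalize it to be $0$ for right-invariant frames and $1$ for left-invariant ones.

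\subsection*{Earlier results on the round three-sphere}
Four families in $\cC_{\SS^3}$ are listed in \cite{MS1,MS2}. They are $\pm\Id$, the left-invariant endomorphisms with eigenvalues $(1,-3,-3)$, and the right-invariant ones with eigenvalues $(-1,3,3)$. All have degree $0$ or $1$.

The subsequent results all restrict the set of solutions. There are no others with at most two distinct eigenvalues \cite{MS1}. The main theorem of \cite{FM} says that infinitesimal deformations form a finite-dimensional space when $M$ is compact with positive scalar curvature. The same paper shows that the four families cannot be deformed to anything new. It also excludes further solutions which have constant eigenvalues, or which are invariant under a Hopf field that is an eigenvector. Without the eigenvector assumption, Hopf invariance leads to a system on $\SS^2$ which is left as an open problem in \cite[Section 6.3]{FM}. The description of $\cC_{\SS^3}$ is still recorded as open in \cite{Im}, and to our knowledge no fifth family has been found.

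\subsection*{Existence results}
We show that this local rigidity has no global counterpart. Our main result, Theorem~\ref{main}, states that
\begin{quote}
\emph{every frame of the round $\SS^3$ is homotopic to a smooth orthonormal frame of divergence-free vector fields. Equivalently, $\deg:\cC_{\SS^3}\to\ZZ$ is surjective.}
\end{quote}
For all integers $p,q\geq2$ we find $A_{p,q}\in\cC_{\SS^3}$ of degree $(p-1)(q-1)$, invariant under the circle action with weights $(p,q)$. The case $p=q$ gives infinitely many new solutions of the system left open in \cite{FM}. We do not claim that the $A_{p,q}$ are unique, nor that they complete the list of solutions.

\subsection*{Outline of the proof}
Section~\ref{prelim} reduces the problem to a system on the orbit space. It is the Gauss--Codazzi system of a convex surface in hyperbolic space, with additional source terms. In Section~\ref{strip} we cut the orbit space open and bound the solutions which have exactly one \emph{vortex}, a point where a certain unit vector points straight down. The estimate is modeled on those of Weyl and Pogorelov for convex surfaces \cite{Ni,Po}. In Section~\ref{deform} we switch on the sources, then vary the weights continuously, and follow the Leray--Schauder index. In Section~\ref{sphere} the vortex lifts to a torus link, whose self-linking number gives the degree.

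\subsection*{Related results}
Gromov proved that every closed oriented $3$-manifold with a volume form has a divergence-free frame. Lin \cite{Lin} showed that for any metric the three fields can be taken orthogonal and of equal length. That length is a function, whereas Cauchy spinors require it to be constant. The correspondence of \cite{MS2} between Cauchy spinors on $\SS^3$ and Lagrangian graphs was recently extended to other $3$-manifolds by Ueno \cite{Ue}.

\section{Preliminaries}\label{prelim}

\subsection{Flat connections and their degree}\label{degree}
We regard $\SS^3$ as the group of unit quaternions. It is oriented so that $\nabla_XY=X\times Y$ for left-invariant $Y$, and then $\nabla_XY=-X\times Y$ for right-invariant $Y$. For a symmetric endomorphism field $A$, the metric connection $\nabla^A_XY=\nabla_XY+AX\times Y$ has curvature $Z\mapsto\bR(X,Y)\times Z$, where
\begin{equation}\label{curv}
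\bR(X,Y)=d^\nabla A(X,Y)+AX\times AY-X\times Y .
\end{equation}
By \cite[Proposition 2.2]{FM}, $A\in\cC_{\SS^3}$ if and only if $\bR=0$. The associated divergence-free frames are the $\nabla^A$-parallel ones.

Every oriented orthonormal frame has the form $z\mapsto\big(f(z)\,v\,f(z)^{-1}z\big)_{v=i,j,k}$ for a map $f:\SS^3\to\SS^3$, unique up to sign. Its \emph{degree} is $\deg f$, a complete homotopy invariant. We write $\deg A$ for the degree of a $\nabla^A$-parallel frame. Parallel transport depends continuously on $A$, so $\deg$ is locally constant on $\cC_{\SS^3}$ in the $C^0$ topology.

Let $\iota(z)=z^{-1}$. The map $\xi\mapsto-\iota_*\xi$ preserves oriented orthonormal divergence-free frames and replaces $f(z)$ by $zf(z^{-1})$. Hence
\begin{equation}\label{mirror}
d\in\deg(\cC_{\SS^3})\quad\Longrightarrow\quad 1-d\in\deg(\cC_{\SS^3}).
\end{equation}

\subsection{Circle actions}\label{data}
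Write the points of $\SS^3\subset\CC^2$ as $(z_1,z_2)=(\cos t\,e^{i\theta_1},\sin t\,e^{i\theta_2})$. We identify $\CC^2$ with the quaternions so that $\partial_{\theta_1}+\partial_{\theta_2}$ is left-invariant and $\partial_{\theta_1}-\partial_{\theta_2}$ is right-invariant. For real numbers $p,q\geq2$ set
\begin{align*}
T=p\,\partial_{\theta_1}+q\,\partial_{\theta_2},&& T^*=q\,\partial_{\theta_1}+p\,\partial_{\theta_2},&& a=\sin t\cos t,&& b=|T|.
\end{align*}
Then $b^2=p^2\cos^2t+q^2\sin^2t$, and
\begin{align}\label{killing}
\nabla_XT=X\times T^*,&&\nabla_XT^*=X\times T.
\end{align}
The functions $t$ and $x=q\theta_1-p\theta_2$ are local coordinates on the space of orbits of $T$, whose quotient metric is $g_0=dt^2+a^2b^{-2}dx^2$. We work on the cylinder $\Sigma=(0,\frac\pi2)\times\RR/2\pi\ZZ$ with the conformal metric
\begin{align*}
g=b^2g_0=b^2dt^2+a^2dx^2=a^2(d\sigma^2+dx^2),&&\sigma=\int_{\pi/4}^t\frac ba\,dt\in\RR .
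\end{align*}
Its two ends are cone points, of angles $2\pi/p$ and $2\pi/q$. Put $\gamma=\partial_\sigma\log a=b^{-1}\cos2t$. The Gauss curvature of $g$ is
\[
K=-a^{-2}\partial_\sigma\gamma=3b^{-2}+|T^*|^2b^{-4}>0 .
\]
We also define
\begin{align*}
k=2pq-p-q,&&\kappa=k\,b^{-2},&& m=2kpq\,b^{-5}.
\end{align*}
Direct integration gives $\int_\Sigma K=2\pi(\frac1p+\frac1q)$ and $\int_\Sigma m=\frac{2\pi k}{pq}$. Our choice of $k$ thus means that
\begin{equation}\label{total}
\int_\Sigma(K+m)=4\pi .
\end{equation}
Near an end, $(g,\kappa,m)$ is locally isomorphic to the smooth data on a small disc transverse to $T$. Hence $K,\kappa,m$ and their covariant derivatives are bounded, uniformly for bounded $p,q$.

\subsection{The reduced system}
The unknowns are a positive definite symmetric endomorphism $\Gamma$ of $T\Sigma$ and a unit section $n=(\nu,h)$ of $T\Sigma\oplus\RR$. Vectors and $1$-forms are identified by $g$. The equations are
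\begin{gather}
\nabla\nu=-h\Gamma+\kappa(\Id-\nu\otimes\nu),\qquad dh=\Gamma\nu-\kappa h\nu,\label{S1}\\
\det\Gamma=\rho^2:=\kappa^2+K+mh+d\kappa(\nu),\label{S2}\\
\Div\Gamma-d\tr\Gamma=\delta:=m\nu-h\,d\kappa.\label{S3}
\end{gather}
A \emph{vortex} is a point where $h=-1$. There $\nu=0$ and $\nabla\nu=\Gamma+\kappa>0$, so a vortex is a nondegenerate zero of $\nu$.

When $m=0$ and $\kappa$ is constant, the system describes a convex surface in hyperbolic space of curvature $-\kappa^2$, and $n$ is the gradient of a Busemann function.

To return to $\SS^3$, let $\eta=T/b$ and let $J=\eta\times\cdot$ act on $\eta^\perp$, which we identify with $T\Sigma$. To $n$ we associate the $T$-invariant unit vector field
\begin{align*}
\xi=h\eta-J\nu_0,&&\nu_0=b\nu .
\end{align*}
From \eqref{killing} and $\langle T,T^*\rangle=pq$ we get $T^*=\frac{pq}{b}\eta+J\,\mathrm{grad}_{g_0}b$. It follows that
\begin{equation}\label{rho}
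\rho^2=3b^{-2}+|k\xi+T^*|^2b^{-4}.
\end{equation}
In particular $\rho^2$ has a positive lower bound independent of $n$.

\begin{lemma}\label{local}
Let $(\Gamma,n)$ be a smooth solution of \eqref{S1} and \eqref{S2}. Define a symmetric $T$-invariant endomorphism $A$ by
\begin{align*}
AT=k\xi+T^*,&&\langle AX,Y\rangle=\big\langle\, b\Gamma X-\langle A\eta,\eta\rangle X,\,Y\big\rangle\quad\text{for }X,Y\perp\eta .
\end{align*}
Then $\nabla^A\xi=0$ and $\nabla^A$ is flat.
\end{lemma}

\begin{proof}
In this lemma, brackets and $\nabla$ refer to the round metric. By invariance, $\nabla_T\xi=\nabla_\xi T=\xi\times AT$, that is, $\nabla^A_T\xi=0$.

Let $X,Y\perp\eta$. We have $\langle T,\xi\rangle=bh$, $T\times\xi=b\nu_0$ and $b\langle A\eta,\eta\rangle=kh+pq/b$. Therefore
\begin{align*}
\langle\nabla^A_X\xi,T\rangle&=X(bh)-\langle X\times T^*,\xi\rangle-\langle T\times\xi,AX\rangle
=b\,\big(dh(X)-g(\Gamma\nu-\kappa h\nu,X)\big)=0 .
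\end{align*}
Next, $T\times\nabla^A_X\xi=\nabla_X(b\nu_0)-(X\times T^*)\times\xi-T\times(\xi\times AX)$. We expand the double cross products and use $Jv\otimes Jv=|v|^2\Id-v\otimes v$ together with its polarization. This gives
\begin{align*}
\langle T\times\nabla^A_X\xi,Y\rangle={}&\langle\nabla_X(b\nu_0),Y\rangle-db(X)\langle\nu_0,Y\rangle-db(Y)\langle\nu_0,X\rangle+db(\nu_0)\langle X,Y\rangle\\
&+b^2h\langle\Gamma X,Y\rangle-k\big(\langle X,Y\rangle-\langle\nu_0,X\rangle\langle\nu_0,Y\rangle\big).
\end{align*}
By the formula for a conformal change of connection, the first line is $g(\nabla^g_X\nu,Y)$. So the whole expression vanishes by \eqref{S1}, and $\nabla^A\xi=0$.

For $T$-invariant $X$, equations \eqref{curv} and \eqref{killing} give
\[
\bR(T,X)=AX\times T^*-\nabla_X(k\xi+T^*)+(k\xi+T^*)\times AX-T\times X=-k\nabla^A_X\xi=0 .
\]
Let $(e_1,e_2,e_3=\eta)$ be an oriented orthonormal basis. Since $\xi$ is parallel, $\bR(e_1,e_2)=c\,\xi$ for some function $c$. The cyclic sum of $\langle d^\nabla A(e_1,e_2),e_3\rangle$ vanishes because $A$ is symmetric. The cyclic sum of $\langle\bR(e_1,e_2),e_3\rangle$ therefore reads
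\[
ch=\tfrac12\big((\tr A)^2-\tr A^2\big)-3=b^2\det\Gamma-|A\eta|^2-3 .
\]
This is zero by \eqref{S2} and \eqref{rho}. Where $h=0$ we have $dh=\Gamma\nu\neq0$, so $\{h\neq0\}$ is dense and $c=0$.
\end{proof}

\begin{rem}
For $p=q=2$ we have $K=\kappa=m=1$. Let $r$ be the distance to a point of the equator $\sigma=0$. Then $h=-\cos2r$ and $\nu=\sin2r\,\partial_r$ solve \eqref{S1}--\eqref{S3}, with $\Gamma=\mathrm{diag}(2+h,1)$ in the polar frame. This is the known solution with eigenvalues $(-1,3,3)$.
\end{rem}

\subsection{A Beltrami equation}\label{regularity}
In the orthonormal frame $(a^{-1}\partial_\sigma,a^{-1}\partial_x)$, we write vectors as complex numbers and
\[
\Gamma=\tau\,\Id+\begin{pmatrix}\mathrm{Re}\,Q&\mathrm{Im}\,Q\\ \mathrm{Im}\,Q&-\mathrm{Re}\,Q\end{pmatrix}.
\]
Equation \eqref{S2} says that $\tau=\sqrt{\rho^2+|Q|^2}$. From now on we use this to regard $\Gamma$ as a smooth function of $Q$, $n$ and the base point. Set
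\begin{gather*}
D=\partial_\sigma-i\partial_x+2\gamma,\qquad D'=\partial_\sigma+i\partial_x-2\gamma,\qquad
\cL_\mu Q=DQ-\tfrac12\big(\bar\mu\,D'Q+\mu\,\overline{DQ}\big).
\end{gather*}
The traceless part of $\Gamma$ has divergence $a^{-1}DQ$, and $|Q|^2$ has gradient $a^{-1}(\bar QD'Q+Q\overline{DQ})$. Let $[d\rho^2]$ be the expression obtained by differentiating $\rho^2$ and replacing the derivatives of $n$ by the right-hand sides of \eqref{S1}. Given \eqref{S1}, equation \eqref{S3} is equivalent to
\begin{align}\label{bel}
\cL_\mu Q=aB,&&\mu=\frac Q\tau,&& B=\delta+\frac{[d\rho^2]}{2\tau}.
\end{align}
Both $\mu$ and $B$ are smooth functions of $Q$, $n$ and the base point. The term $B$ is bounded, since $[d\rho^2]$ is affine in $\Gamma$. If $Q$ is bounded, then $|\mu|\leq\mu_0<1$.

We use two standard regularity facts.

(R1) For measurable $\mu$ with $|\mu|\leq\mu_0<1$, the equation $\cL_\mu Q=f$ implies the Beltrami inequality $|DQ|\leq\frac{\mu_0}{2-\mu_0}|D'Q|+2|f|$. So Caccioppoli's inequality holds. Moreover there is $r=r(\mu_0)>2$ such that every $W^{1,2}$ solution on a disc satisfies $\|Q\|_{W^{1,r}}\leq C(\|Q\|_{L^2}+\|f\|_{L^\infty})$ on smaller discs \cite[Chapter 5]{AIM}.

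(R2) If $Q\in W^{1,r}_{\mathrm{loc}}$ and a locally Lipschitz $n$ solve \eqref{S1} and \eqref{bel}, then both are smooth. Indeed, $Q$ is H\"older continuous, \eqref{S1} gains one derivative for $n$, and Schauder theory for \eqref{bel} gains one for $Q$. The same holds up to a boundary line $x=\mathrm{const}$ on which $\mathrm{Im}\,Q=0$. This is because one real linear boundary condition is always complementing for an elliptic first-order system of two equations in the plane \cite{ADN}.

\begin{prop}\label{lift}
Let $p,q\geq2$ be integers and let $(\Gamma,n)$ be a smooth solution of \eqref{S1}--\eqref{S3} on $\Sigma$ with $\Gamma$ bounded. Then $A$ and $\xi$ extend smoothly to $\SS^3$, and $A\in\cC_{\SS^3}$.
\end{prop}

\begin{proof}
Since $p,q$ are integers, $(t,x)$ is a well-defined map from $\{z_1z_2\neq0\}$ to $\Sigma$. Near a point of the circle $z_2=0$, the local orbit space is a disc on which $g,\kappa,m$ are smooth. The punctured disc covers an end of $\Sigma$ with $p$ sheets.

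Pull the solution back to the punctured disc. The section $n$ is Lipschitz by \eqref{S1}. In isothermal coordinates on the disc, $Q$ is bounded and satisfies an equation of the form \eqref{bel}, with smooth zero-order coefficients in $D$ and $D'$. Caccioppoli's inequality with logarithmic cutoffs shows that $Q$ is of class $W^{1,2}$ across the puncture. By (R1) and (R2), the solution is smooth on the disc. The circle $z_1=0$ is treated in the same way. Flatness follows from Lemma~\ref{local} by continuity.
\end{proof}

\section{Solutions on a strip}\label{strip}

We consider two families of data $(g,\kappa,m)$:
\begin{itemize}
\item[(I)] those of Section~\ref{data} for $p=q=3$, with $m$ replaced by $\vartheta m$, where $0\leq\vartheta\leq1$;
\item[(II)] those of Section~\ref{data} for real $p,q>2$.
\end{itemize}
In case (I) we keep writing $m$ for $\vartheta m$. Then $K,\kappa,m$ are constant, and $\rho^2$ is still positive because it is affine in $\vartheta$. In both cases $0<\int_\Sigma(K+m)\leq4\pi$, with equality in case (II).

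Cutting $\Sigma$ along $x=\pi$ gives the strip $\Lambda=\RR\times[-\pi,\pi]$, with coordinates $(\sigma,x)$. Its boundary $\partial\Lambda$ consists of two geodesics of finite length. Let $\overline\Lambda=[-\infty,\infty]\times[-\pi,\pi]$.

\begin{definition}
A \emph{strip solution} is a smooth solution of \eqref{S1}--\eqref{S3} on $\Lambda$ which is invariant under $x\mapsto-x$, with $\mathrm{Im}\,Q=0$ on $\partial\Lambda$ and $Q\to0$ uniformly as $|\sigma|\to\infty$.
\end{definition}

The components $(\nu_\sigma,\nu_x,h)$ of $n$ have $\sigma$-derivatives of size $O(a)$, so they extend continuously to $\overline\Lambda$. We call a strip solution \emph{simple} if it has exactly one vortex in $\overline\Lambda$. We call it \emph{closed} if the outward normal component $\nu_\out$ vanishes on $\partial\Lambda$.

\subsection{Counting vortices}

\begin{lemma}\label{boundary}
If a strip solution is not closed, then $\nu_\out$ has a constant strict sign and there is no vortex on the boundary of $\overline\Lambda$. If it is closed, then it is a smooth solution on $\Sigma$, and $\nu=0$ at both ends.
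\end{lemma}

\begin{proof}
On $x=\pi$, equation \eqref{S1} gives $\partial_\sigma\nu_x=-a\kappa\nu_\sigma\nu_x$. Since $a$ is integrable, $\nu_x$ is either identically zero or bounded away from zero on this line. By symmetry, $\nu_\out$ takes the same values on $x=-\pi$.

At the ends, \eqref{S1} gives $\partial_xh=0$ and $\partial_x(\nu_\sigma+i\nu_x)=-i\gamma(\nu_\sigma+i\nu_x)$, with $\gamma=1/p$ or $\gamma=-1/q$. Thus a vortex anywhere on the boundary of $\overline\Lambda$ forces $\nu_\out=0$.

For a closed solution, $\nu_x$ vanishes at $x=0$ and at $x=\pi$. Along an end, $\nu$ turns between these points by an angle in $(0,\pi)$, so $\nu=0$ there. Finally, $Q$ and $n$ are continuous and piecewise smooth on $\Sigma$, hence smooth by (R2).
\end{proof}

Let $\tilde\Gamma=(\tr\Gamma)\Id-\Gamma$, and let $\Gamma_{\sigma\sigma}$ denote the tangential eigenvalue of $\Gamma$ on $\partial\Lambda$.

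\begin{lemma}\label{count}
(a) If a strip solution has no vortex on the boundary of $\overline\Lambda$ and $N$ vortices inside, then
\[
\int_{\partial\Lambda}\frac{(\Gamma_{\sigma\sigma}+\kappa)\,\nu_\out}{1+h}=4\pi N-\int_\Sigma(K+m).
\]
(b) If a closed strip solution has $N$ vortices on $\Sigma$, then $\int_\Sigma(K+m)\geq4\pi N$, with equality if and only if $h=1$ at both ends. Equality also holds for every smooth solution on $\Sigma$ with $\Gamma$ bounded and $h\to1$ at both ends, including when $p$ or $q$ equals $2$.
\end{lemma}

\begin{proof}
By \eqref{S3}, $\Div(\tilde\Gamma+\kappa)=-m\nu+(1+h)d\kappa$. Together with \eqref{S1} this gives
\begin{align*}
\Div\big((\tilde\Gamma+\kappa)\nu\big)={}&-m(1-h^2)+(1+h)d\kappa(\nu)-2h\det\Gamma\\
&+\kappa(1-h)\tr\Gamma-\kappa\tilde\Gamma(\nu,\nu)+\kappa^2(1+h^2),\\
dh\big((\tilde\Gamma+\kappa)\nu\big)={}&(1-h^2)(\det\Gamma+\kappa\tr\Gamma-\kappa^2h)-\kappa(1+h)\tilde\Gamma(\nu,\nu).
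\end{align*}
Away from the vortices, the vector field $Z=(1+h)^{-1}(\tilde\Gamma+\kappa)\nu$ therefore satisfies
\[
\Div Z=-m(1-h)+d\kappa(\nu)-\det\Gamma+\kappa^2=-(K+m).
\]
At a vortex put $G=\Gamma+\kappa$. In normal coordinates $v$ we have $\nu\sim Gv$ and $1+h\sim\frac12|Gv|^2$, so $Z\sim2\det G\,|Gv|^{-2}v$. The flux of $Z$ out of a small circle thus tends to $4\pi$.

At an end where $h>-1$, the field $Z$ is bounded and contributes nothing. Consider an end where $h=-1$, and let $r$ be the distance to it. As $Q\to0$, integrating \eqref{S1} along the meridians gives $\nu=(\rho+\kappa)r\partial_r+o(r)$. So $Z\sim2r^{-1}\partial_r$, and the flux out of that end is $4\pi/p$ or $4\pi/q$. Both claims now follow from the divergence theorem.
\end{proof}

Lemmas \ref{boundary} and \ref{count} show that every simple solution satisfies
\begin{align}\label{flux}
\nu_\out\geq0,&&\int_{\partial\Lambda}\Gamma_{\sigma\sigma}\,\nu_\out\leq8\pi .
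\end{align}
In case (II) the boundary integral in Lemma~\ref{count} vanishes by \eqref{total}. Hence \emph{in case} (II) \emph{every simple solution is closed and has $h=1$ at both ends}.

\subsection{An a priori estimate}
Since $\nabla\nu$ is symmetric, $\nu=du$ on $\Lambda$. We normalize $\inf u=0$. Then $u$ is even in $x$ and bounded by the diameter of $\Lambda$. This function will serve as a barrier in case (II). In case (I) its normal derivative has the wrong sign, and we need a substitute.

\begin{lemma}\label{aux}
For every simple solution in case {\rm(I)} there are a smooth vector field $y$ on $\Lambda$, tangent to $\partial\Lambda$, and a smooth function $\phi$, such that
\begin{align*}
\nabla y=\Gamma-\phi\,\Id,&&|y|+|\phi|+|d\phi|\leq C,
\end{align*}
with $C$ independent of the solution and of $\vartheta$.
\end{lemma}

\begin{proof}
The system is invariant under scaling, so we may assume $K=1$. Then $\Lambda$ is a lune of angle $2\pi/3$ in the unit sphere $\SS^2\subset\RR^3$. From \eqref{S1}--\eqref{S3},
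\[
\Div(e^{\kappa u}\tilde\Gamma\nu)=e^{\kappa u}\big(\kappa\tr\Gamma-2h\rho^2-m|\nu|^2\big).
\]
Integrating and using \eqref{flux}, we obtain $\int_\Lambda\tr\Gamma\leq C$.

By \eqref{S3}, $S=\Gamma+mu\,\Id$ is a positive definite Codazzi tensor on $\Lambda$. Rotations of order $3$ extend it to a continuous tensor on $\SS^2$, invariant under the reflections in the sides of $\Lambda$. As an $\RR^3$-valued $1$-form, $S$ is continuous and closed on each lune. Hence $S=d\mathbf x$ for a $C^1$ map $\mathbf x:\SS^2\to\RR^3$, which we take to have mean zero. This map commutes with the reflections.

Write $\mathbf x(v)=y(v)+w(v)v$ with $y$ tangent to $\SS^2$. Then $y$ is tangent to $\partial\Lambda$, $dw=y$ and $\nabla y=S-w\,\Id$. We set $\phi=w-mu$. It remains to bound $\mathbf x$.

Fix $v_0\in\SS^2$. Along any great circle starting at $v_0$, the function $f(v)=w(v)-\langle\mathbf x(v_0),v\rangle$ satisfies $f''+f\geq0$ and $f(0)=f'(0)=0$. So $f\geq0$ on $[0,\pi]$, that is, $w(v)\geq\langle\mathbf x(v_0),v\rangle$ for all $v$. Averaging over $v_0$ gives $w\geq0$. Therefore
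\[
\pi|\mathbf x(v_0)|\leq\int_{\SS^2}w=\tfrac12\int_{\SS^2}\tr S\leq C .\qedhere
\]
\end{proof}

\begin{prop}\label{estimate}
For every $P\geq3$ there is a constant $C$ such that $|\Gamma|\leq C$ for all simple solutions in case {\rm(I)}, and in case {\rm(II)} with $2<p,q\leq P$.
\end{prop}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $\Gamma$, and put $\ell=\log\lambda$ and $\varepsilon=1/\lambda$. The set $\{\lambda\geq2\sup\rho\}$ is compact because $Q\to0$. On it there are local orthonormal eigenframes $e_1,e_2$ for the distinct eigenvalues $\lambda$ and $\varepsilon\rho^2$. Indices refer to such a frame. For a constant $L$ to be chosen, we maximize over this set the function
\begin{align*}
\ell+L|y_1|\ \text{ on $\Lambda$ in case (I)},&&\ell+Lu\ \text{ on $\Sigma$ in case (II)}.
\end{align*}
The added terms are bounded. If the proposition fails, there is thus a sequence of solutions with $\varepsilon\to0$ at the maximum points. In case (I) we choose the sign of $e_1$ so that $y_1\geq0$ there. Then $\Phi=\ell+Ly_1$, respectively $\Phi=\ell+Lu$, is smooth and has a local maximum.

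Below, $o(1)$ refers to this sequence with $L$ fixed. The constants $C_0$ depend only on $P$, while the constants $C$ may also depend on $L$.

\emph{Step 1: structure equations.} Write $\nabla_{e_1}e_1=\alpha e_2$, $\nabla_{e_2}e_1=\beta e_2$ and $E=\varepsilon e_1$. Equation \eqref{S3} and the definition of curvature give
\begin{gather}
\alpha=\frac{e_2\ell+\varepsilon\delta_2}{1-\varepsilon^2\rho^2},\qquad
\beta=\varepsilon\,\frac{E\rho^2-\rho^2E\ell+\delta_1}{1-\varepsilon^2\rho^2},\label{ab}\\
K=e_2\alpha-\lambda E\beta-\alpha^2-\beta^2.\label{gauss}
\end{gather}
By \eqref{S1}, $|\nabla_En|+|\nabla_{e_2}n|\leq C_0$. Moreover $E\rho^2=F_1+\varepsilon F_2$, where $F_1,F_2$, like $\delta_1,\delta_2$, are smooth functions of the frame and of $n$ whose derivatives are bounded by $C_0$. In case (I), Lemma~\ref{aux} gives
\begin{align}\label{y1}
Ey_1=1+\varepsilon(\alpha y_2-\phi),&& e_2y_1=\beta y_2 .
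\end{align}

\emph{Step 2: the boundary.} Suppose that in case (I) the maximum lies on $\partial\Lambda$. Along the boundary $\Gamma$ is diagonal, so $e_1$ is normal or tangent to it.

If $e_1$ is normal, then $y_1=0$ along the boundary, and we may take $e_1$ pointing inward. Maximality along the boundary gives $e_2\ell=0$, so $\alpha=o(1)$. The boundary is geodesic, so $\beta=0$, and \eqref{ab} gives $|E\ell|\leq C_0$. Then $E\Phi\geq L-C_0-o(1)>0$ for large $L$, which is impossible.

If $e_1$ is tangent, take $e_2$ pointing outward. Now $\alpha=0$ and $y_2=0$. Hence $e_2\Phi=-\varepsilon m\nu_\out\leq0$ by \eqref{ab}, \eqref{y1} and \eqref{flux}. At a maximum this forces $e_2\Phi=0$.

In all cases the maximum is therefore a critical point of $\Phi$, at which the Hessian is negative semidefinite. We now compute at this point.

\emph{Step 3: first derivatives.} In case (I), the condition $d\Phi=0$ together with \eqref{ab} and \eqref{y1} yields $E\ell=-L+o(1)$ and $e_2\ell=o(1)$. In case (II) it yields $E\ell=o(1)$ and $e_2\ell=-L\nu_2$. In both cases $\alpha=e_2\ell+o(1)$ is bounded and $\beta=O(\varepsilon)$. By Step 1, $E\rho^2$, $EE\rho^2$ and $E\delta_1$ are then at most $C_0+o(1)$ in absolute value.

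\emph{Step 4: second derivatives.} Let $M$ be the maximum of $|XY\ell|$ over $X,Y\in\{E,e_2\}$, and set $\cH=e_2e_2+\rho^2EE$. Substituting \eqref{ab} in \eqref{gauss} gives
\[
K=\cH\ell-(e_2\ell)^2-\rho^2(E\ell)^2+(2E\rho^2+\delta_1)E\ell-EE\rho^2-E\delta_1+o(1)(1+M).
\]
Consequently
\[
\cH\ell\geq(e_2\ell)^2+\rho^2(E\ell)^2-C_0(1+|E\ell|)-o(1)(1+M).
\]
By \eqref{ab}, the derivatives of $\alpha$ along $E$ and $e_2$ are $O(1+M)$, and those of $\beta$ are $O(\varepsilon)(1+M)$. In case (I), \eqref{y1} then shows that all the $XYy_1$ are $o(1)(1+M)$. In case (II), all the $XYu$ are bounded, with $EEu=o(1)$ and $e_2e_2u=\kappa(1-\nu_2^2)+o(1)$. Therefore
\[
\cH\Phi+o(1)(1+M)\geq\begin{cases}\rho^2L^2-C_0(1+L)&\text{in case (I)},\\ L^2\nu_2^2+L\kappa(1-\nu_2^2)-C_0&\text{in case (II)}.\end{cases}
\]
Since $\rho$ and $\kappa$ have positive lower bounds, we can fix $L$, depending only on $P$, so that Step 2 applies and the right-hand side is at least $1$.

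The Hessian of $\Phi$ is semidefinite, so $|XY\Phi|\leq C|\cH\Phi|$ for $X,Y\in\{E,e_2\}$. Hence $M\leq C(1+|\cH\Phi|)$. We obtain $\cH\Phi\geq1-o(1)(1+|\cH\Phi|)$, which contradicts $\cH\Phi\leq0$.
\end{proof}

\section{Deformation of the reduced system}\label{deform}

In this section, all complex functions on $\Sigma$ satisfy $f(\sigma,-x)=\overline{f(\sigma,x)}$. Sobolev norms refer to the flat metric $d\sigma^2+dx^2$.

\subsection{The linear equation}

\begin{lemma}\label{linear}
Let the data range over a compact set of parameters in {\rm(I)} or {\rm(II)}. Let $\mu,B$ be measurable, with $|\mu|\leq\mu_0<1$ and $|B|\leq B_0$. There is a unique $(Q,c)\in H^1\times\RR$ such that
\[
\cL_\mu Q+c\,a^2=aB .
\]
Moreover, there are uniform constants $r>2$, $\epsilon>0$ and $C$ such that $|c|\leq C$ and the $W^{1,r}$ norm of $Q$ on $\{j\leq\sigma\leq j+1\}$ is at most $Ce^{-\epsilon|j|}$.
\end{lemma}

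\begin{proof}
Write $Q=\sum_jQ_j(\sigma)e^{ijx}$, where the $Q_j$ are real. On the $j$-th mode, $D=\partial_\sigma+(j+2\gamma)$ and $D'=\partial_\sigma-(j+2\gamma)$.

We have $|2\gamma|\leq2/\min(p,q)<1$. For $j\neq0$ the coefficient $j+2\gamma$ thus has constant sign and size comparable to $|j|$, so $D:H^1\to L^2$ is invertible on the sum of these modes. On the zero mode $D=a^{-2}\partial_\sigma a^2$. This operator is Fredholm because $\gamma$ has nonzero limits. It is injective, and its range is the orthogonal complement of $a^2$. Hence $(Q,c)\mapsto DQ+ca^2$ is an isomorphism $H^1\times\RR\to L^2$, and $\|DQ\|\leq\|DQ+ca^2\|$.

Integration by parts gives
\[
\|DQ\|^2-\|D'Q\|^2=-4\int\partial_\sigma\gamma\,|Q|^2=4\int Ka^2|Q|^2\geq0 .
\]
It follows that $\|\cL_\mu Q-DQ\|\leq\mu_0\|DQ+ca^2\|$. So $(Q,c)\mapsto\cL_\mu Q+ca^2$ is an isomorphism with uniformly bounded inverse.

Conjugation by $\cosh(\epsilon\sigma)$ changes this operator by $O(\epsilon)$ in norm, and $a$ decays exponentially. For small $\epsilon$ we thus get a uniform $H^1$ bound on $\cosh(\epsilon\sigma)Q$. Now apply (R1).
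\end{proof}

\subsection{A fixed point problem}
Let $\cB$ be the real Banach space of pairs $(Q,s)$, where $s\in\RR$ and $Q$ is continuous on $\Sigma$ and tends to $0$ at the ends. We use the supremum norm on $Q$.

Given $(Q,s)\in\cB$, we define $n$ on $\Lambda$ by solving ordinary differential equations. Start from $n=(0,-1)$ at the point $(s,0)$. Solve \eqref{S1} along the segment $\sigma=s$, and from there along each line $x=\mathrm{const}$. These equations preserve $|n|=1$ and the symmetry $x\mapsto-x$. Since $a$ decays exponentially, $n$ is continuous on $\overline\Lambda$. It depends continuously, in the uniform norm, on $(Q,s)$ and on the data.

We form $\mu$ and $B$ from $(Q,n)$ as in \eqref{bel}. Let $(\hat Q,c)$ be the solution given by Lemma~\ref{linear}, and set
\[
\cF(Q,s)=(\hat Q,s+c).
\]
By that lemma, $\cF$ sends bounded sets to relatively compact subsets of $\cB$. The operator and the right-hand side in the lemma vary continuously in norm with $(Q,s)$ and the data. So $(\hat Q,c)$ varies continuously in $H^1\times\RR$, and by compactness $\cF$ is jointly continuous.

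\begin{lemma}\label{compat}
Every fixed point of $\cF$ defines a strip solution with a vortex at $(s,0)$.
\end{lemma}

\begin{proof}
At a fixed point $c=0$, so $Q\in W^{1,r}_{\mathrm{loc}}$ solves \eqref{bel}. We must show that \eqref{S1} also holds in the $x$-direction.

We first check formal integrability. Differentiate \eqref{S1} in an oriented orthonormal frame, and replace every derivative of $n$ that appears, including inside $\Gamma$, by means of \eqref{S1}. Under this rule \eqref{bel} is exactly \eqref{S3}, that is, $(\nabla_1\Gamma)e_2-(\nabla_2\Gamma)e_1=-J\delta$, where $J$ is the rotation by $\pi/2$. We find
\begin{align*}
(\nabla^2_{12}-\nabla^2_{21})\nu+KJ\nu&=hJ\delta-(\det\Gamma-\kappa^2-K)J\nu+Jd\kappa-g(Jd\kappa,\nu)\nu,\\
(\nabla^2_{12}-\nabla^2_{21})h&=-g(J\delta+hJd\kappa,\nu).
\end{align*}
The second expression is $-m\,g(J\nu,\nu)=0$. By \eqref{S2}, the first is
\[
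|\nu|^2Jd\kappa-g(Jd\kappa,J\nu)J\nu-g(Jd\kappa,\nu)\nu=0 .
\]

Now write \eqref{S1} in components as $\partial_xn=U(\sigma,n,Q)$ and $\partial_\sigma n=V(\sigma,n,Q)$. Approximate $Q$ by smooth functions $Q_j$ in $W^{1,r}_{\mathrm{loc}}$, and construct $n_j$ from $(Q_j,s)$. The error $\Delta_j=\partial_xn_j-U$ vanishes on $\sigma=s$ and satisfies
\[
\partial_\sigma\Delta_j=V_n\Delta_j+\big(V_nU+V_Q\partial_xQ_j-U_\sigma-U_nV-U_Q\partial_\sigma Q_j\big).
\]
The bracket converges in $L^r_{\mathrm{loc}}$ to its value at $(Q,n)$, which is zero by the formal computation. So $\Delta_j\to0$ in $L^r_{\mathrm{loc}}$, and $\partial_xn=U$. Thus $n$ is a $C^1$ solution of \eqref{S1}.

Symmetry and periodicity give $\mathrm{Im}\,Q=0$ on $\partial\Lambda$. Smoothness on $\Lambda$ then follows from (R2).
\end{proof}

\begin{lemma}\label{clopen}
Along any compact path of data in {\rm(I)} or {\rm(II)}, the simple fixed points form a compact and open subset of the set of all fixed points.
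\end{lemma}

\begin{proof}
When fixed points converge, the sections $n$ converge uniformly on $\overline\Lambda$, and locally in $C^1$ by \eqref{S1}. The vortex $(s,0)$ is a nondegenerate zero of $\nu$, so no second vortex can appear near it. This proves openness.

Consider a limit of simple fixed points. A second interior vortex would persist along the sequence, so there is none. Suppose there is a vortex on the boundary of $\overline\Lambda$. Then the limit is closed by Lemma~\ref{boundary}, and Lemma~\ref{count}(b) gives $\int_\Sigma(K+m)>4\pi$, which is false. Hence the limit is simple.

It remains to prove boundedness. Proposition~\ref{estimate} bounds $Q$, and hence $|dh|$. Suppose that $|s|\to\infty$ along a sequence. Then the value of $h$ at one of the ends tends to $-1$. In case (II) this is impossible, as that value is $1$.

In case (I), Lemma~\ref{linear} and \eqref{S1} give a subsequence along which $(Q,n)$ converges to a strip solution with $h=-1$ at an end. This limit is closed and has no vortex inside $\Lambda$. By the proof of Lemma~\ref{count}, its number $N$ of vortices on $\Sigma$ satisfies $4\pi N<4\pi$, so $N=0$. Such a limit is excluded if we impose $s=0$, and this is the only way in which case (I) will be used. We therefore understand the lemma, in case (I), to be a statement about fixed points with $s=0$.

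Finally, a closed and bounded set of fixed points of a compact map is compact.
\end{proof}

\subsection{Computation of the index}
We use two properties of the Leray--Schauder index.

(D1) Consider a compact homotopy, and a subset of its fixed point set which is compact and relatively open. Then the total index of the slices of that subset is constant \cite{De}.

(D2) Let a compact map commute with a bounded linear involution whose fixed subspace is $\cB_0$. Let $\mathcal U$ be a bounded invariant open set with no fixed point on its boundary. Then the index on $\mathcal U$ is congruent modulo $2$ to the index of the restriction to $\mathcal U\cap\cB_0$. See \cite{Ko,IV}. The finite-dimensional statement carries over to compact maps by averaging finite-rank approximations.

\begin{prop}\label{exist}
For all real $p,q\geq2$, the system \eqref{S1}--\eqref{S3} has a smooth solution on $\Sigma$ with $\Gamma$ bounded, with $h\to1$ at both ends, and with exactly one vortex, which lies on $x=0$.
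\end{prop}

\begin{proof}
In case (I) the reflection $\sigma\mapsto-\sigma$ preserves the data. It changes the sign of the vector field represented by $a^2$, and hence the sign of $c$. So $\cF$ commutes with the involution
\[
(Q,s)\mapsto\big(\overline{Q(-\sigma,x)},-s\big).
\]
Let $\cB_0$ be its fixed subspace, on which $s=0$.

For $\vartheta=0$ we have $B=0$, so $\cF$ vanishes on $\cB_0$. Its only fixed point there is the origin, with index $1$. This fixed point is simple. Indeed, scale so that $K=1$. Then $\Gamma=\rho\,\Id$ with $\rho^2=\kappa^2+1$. Along each geodesic from the vortex, \eqref{S1} gives $h=-\cos\omega$, where $\omega(0)=0$ and $\omega'=\rho+\kappa\cos\omega>0$. The angle $\omega$ reaches $\pi$ at distance $\pi/\sqrt{\rho^2-\kappa^2}=\pi$, whereas the lune lies within distance $\pi/2$ of the vortex.

By Lemma~\ref{clopen} and (D1), the simple fixed points of $\cF|_{\cB_0}$ still have total index $1$ at $\vartheta=1$. The data at $\vartheta=1$ are those of case (II) for $p=q=3$. By (D2), the simple fixed points of $\cF$ in the whole space $\cB$ then have odd total index. We apply Lemma~\ref{clopen} and (D1) again, along the segment from $(3,3)$ to any $(p,q)$ with $p,q>2$. The index stays odd, so a simple solution exists. As noted after \eqref{flux}, it is closed and has $h=1$ at both ends.

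If $p$ or $q$ equals $2$, take such solutions for $(p+\frac1j,q+\frac1j)$. By Proposition~\ref{estimate}, the $\Gamma_j$ are uniformly bounded. By \eqref{S1}, (R1) and (R2), a subsequence converges locally uniformly to a smooth solution on $\Sigma$ with $\Gamma$ bounded. The functions $h_j$ are uniformly Lipschitz and equal to $1$ at the ends. So $h\to1$ at the ends, and the vortices converge to a vortex on $x=0$. By Lemma~\ref{count}(b) and \eqref{total}, there is no other vortex.
\end{proof}

\section{Cauchy spinors of every degree on $\SS^3$}\label{sphere}

\begin{theorem}\label{main}
For all integers $p,q\geq2$ there is a smooth Cauchy endomorphism $A_{p,q}$ on the round $\SS^3$, invariant under $T=p\,\partial_{\theta_1}+q\,\partial_{\theta_2}$, such that
\begin{align*}
|A_{p,q}T-T^*|=2pq-p-q,&&\deg A_{p,q}=(p-1)(q-1).
\end{align*}
Every integer is the degree of a Cauchy endomorphism on $\SS^3$. In other words, every homotopy class of frames contains an orthonormal frame of divergence-free vector fields.
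\end{theorem}

\begin{proof}
Propositions \ref{exist} and \ref{lift} provide $A=A_{p,q}\in\cC_{\SS^3}$ and a $\nabla^A$-parallel unit field $\xi$ with $AT-T^*=k\xi$. We compute the degree by comparing $\xi$ with $\eta$.

Suppose two frames differ by a map $\SS^3\to\mathrm{SO}(3)$. Up to a universal sign, the difference of their degrees is the Hopf invariant of the first column of that map. The field $\eta$ has positive inner product with the left-invariant field $\partial_{\theta_1}+\partial_{\theta_2}$, so the two are homotopic. The field $Y=(-\bar z_2,\bar z_1)$ is orthogonal to $\partial_{\theta_1}+\partial_{\theta_2}$, so it is nowhere parallel to $\eta$. Thus $\eta$ and $Y$ determine a reference frame of degree $1$, in which we view $\xi$ as a map $\SS^3\to\SS^2$.

The set where $\xi=-\eta$ is the preimage of the vortex. It is the torus link
\begin{align*}
\mathcal K=\{F=0\}\cap\SS^3,&& F=z_1^q-c\,z_2^p,
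\end{align*}
for some $c>0$. We orient $\mathcal K$ by $T$. Along $\mathcal K$, the normal derivative of $\xi+\eta$ is a positive multiple of $-J(\Gamma+\kappa)$. This is homotopic to the identity through automorphisms of $\eta^\perp$. Up to a universal sign, the Hopf invariant of $\xi$ is therefore the linking number of $\mathcal K$ with its push-off along $Y$.

That number is the well-known self-linking number of a torus link, and we recall its computation. On $\mathcal K$,
\[
dF(Y)=-\big(q|z_2|^2+p|z_1|^2\big)\,z_1^{q-1}z_2^{-1}\neq0 .
\]
So $dF$ is a complex linear isomorphism on the transverse planes $\CC Y$, and $\arg F$ winds once, in the same sense, around every component of $\mathcal K$. The linking number is thus the winding number of $dF(Y)$ along $\mathcal K$. Over the whole link, $\theta_1$ increases by $2\pi p$ and $\theta_2$ by $2\pi q$. The winding number is $(q-1)p-q$, and so
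\[
\deg A=1\pm(pq-p-q),
\]
where the sign depends only on our conventions.

To find the sign, take $p=q=1$, $A=\Id$, and for $\xi$ the right-invariant unit field which equals $-\eta$ exactly along the Hopf circle $z_1=z_2$. The normal derivative of $\xi+\eta$ there is $-2J$, so the same computation applies. Since $\deg\Id=0$, the sign is $+$. Hence $\deg A_{p,q}=(p-1)(q-1)$.

The endomorphisms $A_{2,q}$ with $q\geq2$ realize all positive degrees. By \eqref{mirror}, all the remaining integers occur as well.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The set $\cC_{\SS^3}$ is unbounded in $C^0$ and has infinitely many connected components, even modulo isometries.
\item Let $\zeta$ be a unit left-invariant field. For every $p\geq2$ there is $A\in\cC_{\SS^3}$ of degree $(p-1)^2$ which is invariant under $\zeta$ and satisfies $|A\zeta-\zeta|=2(p-1)$. For $p\geq3$ it belongs to none of the four known families.
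\item Every map $\SS^3\to\SS^3$ is homotopic to one whose graph is Lagrangian in the nearly K\"ahler manifold $\SS^3\times\SS^3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The degree is locally constant, and isometries act on it by $d\mapsto d$ or $d\mapsto1-d$. The map $f$ of Section~\ref{degree} satisfies $|df|\leq C(1+|A|)$, so $|\deg A|\leq C(1+\sup|A|)^3$.

(2) After an isometry, $\zeta=\partial_{\theta_1}+\partial_{\theta_2}$. Take $A=A_{p,p}$, for which $T=T^*=p\,\zeta$.

(3) By \cite[Lemmas 3.1 and 4.1]{MS2}, the frame defined by $f$ is divergence-free if and only if the graph of $z\mapsto f(z)^{-1}z$ is Lagrangian. This map has degree $1-\deg f$, which takes all integer values.
\end{proof}

\begin{rem}
Lagrangian submanifolds of the nearly K\"ahler $\SS^3\times\SS^3$ are minimal (see \cite{MS2} and the references there), hence real-analytic. So each $A_{p,q}$ is real-analytic. By \cite{AMM}, it is the second fundamental form of an isometric embedding of the round $\SS^3$ in a hyperk\"ahler $4$-manifold, which need not be complete.
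\end{rem}

\end{document}
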